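\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\tikzset{dot/.style={circle,fill=black,inner sep=0pt,minimum size=1.6mm}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sto}{\stackrel{s}{\longrightarrow}}
\newcommand{\Pshom}[1]{\textsc{Planar s-Hom}\ensuremath{(#1)}}
\newcommand{\PHOM}[1]{\textsc{Planar Hom}\ensuremath{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}

\title{Hardness gaps for planar signed graph homomorphisms\\ to cycles and circular cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

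\begin{abstract}
Dross, Foucaud, Mitsou, Ochem and Pierron proved that it is NP-complete to decide whether a planar signed graph has a switching homomorphism to the unbalanced cycle $UC_{2k}$, for $k\ge2$. Equivalently, it is NP-complete to decide whether a signed bipartite planar graph has circular chromatic number at most $4k/(2k-1)$. We strengthen this theorem in two ways.

First, we show that the hardness comes with a gap. For every $g\ge3$ and $t=\lceil 2g/3\rceil$, it is NP-hard to distinguish planar signed graphs that map to $UC_g$ from those with circular chromatic number at least $2t/(t-1)$. In particular, it is NP-hard to distinguish $3$-colourable planar graphs from planar graphs with circular chromatic number~$4$. It follows that, unless $\mathrm{P}=\mathrm{NP}$, the best approximation ratio for the circular chromatic number of planar graphs is exactly $4/3$.

Second, we show that circular $r$-colouring is NP-complete for \emph{every} rational $r$ with $2<r<4$, both for signed bipartite planar graphs and for non-signed planar graphs. The latter answers a question of the same authors. For general signed planar graphs, the hard range is $2<r<8$. All other values of $r$ are polynomial-time. Finally, under any lower bound on the girth, each of these problems is either trivial or still NP-complete.
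\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper is about the complexity of homomorphism problems whose inputs are planar and whose targets have a circular structure. Cycles are the simplest such targets, and their complexity is known. We give a reduction that handles a whole interval of circular chromatic numbers at a time, and we use it to classify all circular cliques.

\paragraph{Signed graphs and switching homomorphisms}

In a \emph{signed graph}, every edge is positive or negative. Inputs have no loops, but two vertices may be joined by one edge of each sign, forming a \emph{digon}. \emph{Switching} at a vertex reverses the signs of its incident edges. An \emph{s-homomorphism} $G\sto H$ is a vertex-mapping which, after some switchings in $G$, sends each edge to an edge of the same sign~\cite{NRS}. For $g\ge3$, the \emph{unbalanced cycle} $UC_g$ is the $g$-cycle with exactly one negative edge. We identify a non-signed graph, simply called a \emph{graph}, with the signed graph in which all its edges are negative. Thus, for odd $g$, the cycle $C_g$ is switching-equivalent to $UC_g$.

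\paragraph{Planar instances}

For unrestricted inputs, the complexity of mapping to a fixed target is known for all graphs~\cite{HN} and all signed graphs~\cite{BFHN,BS}. Much less is known about the following problem, or about its analogue \PHOM{H} for ordinary homomorphisms of graphs.

\medskip\noindent
\Pshom{H}\\
Instance: A planar signed graph $G$.\\
Question: Does $G\sto H$ hold?
\medskip

MacGillivray and Siggers~\cite{MS} proved that \PHOM{H} is NP-complete when $H$ is an odd cycle or a subcubic graph of girth~$5$ (see~\cite{DFMOP} for independent and related work). The main theorem of Dross, Foucaud, Mitsou, Ochem and Pierron~\cite{DFMOP} states that \Pshom{UC_{2k}} is NP-complete for each $k\ge2$.

\paragraph{Circular colourings}

For $r\ge2$, a \emph{circular $r$-colouring} of a signed graph $G$ places the vertices on a circle of circumference $r$, so that the ends of a negative edge are at distance at least $1$ and the ends of a positive edge are at distance at most $r/2-1$. The \emph{circular chromatic number} $\chi_c(G)$ is the least such $r$. This notion is due to Naserasr, Wang and Zhu~\cite{NWZ}; we exchange their two signs, as in~\cite{N26}. For graphs it is the usual circular chromatic number~\cite{Zhu}. If $G\sto H$, then $\chi_c(G)\le\chi_c(H)$.

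For rational $r=p/q$, the inequality $\chi_c(G)\le r$ is equivalent to the existence of a homomorphism to a \emph{circular clique}. This target is $K_{p/q}$ for graphs~\cite{Zhu}, $K^s_{p;q}$ for signed graphs~\cite{NWZ}, and $B_{p;q}$ for signed bipartite graphs~\cite{NW}. (In the last two cases $p$ is taken even and as small as possible.) Cycles are special cases: a graph maps to $C_{2k+1}$ if and only if $\chi_c\le 2+1/k$, and a signed bipartite graph maps to $UC_{2k}$ if and only if $\chi_c\le 4k/(2k-1)$, see~\cite{N26}.

In these terms, the main theorem of~\cite{DFMOP} treats one sequence of values of $r$ for signed bipartite planar graphs. For planar graphs, the same paper adds $r=7/2$ and $r=4k/(2k-1)$, $k\ge2$, to the values given by odd cycles, and it ends by asking for all rational $r$ with $2<r<4$. To our knowledge, this question has remained open.

Stronger results exist when the input need not be planar. Hatami and Tusserkani~\cite{HT} showed that deciding whether $\chi_c=\chi$ is NP-hard even when $\chi$ is known. Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{KOWZ} showed that it is NP-hard to distinguish $\chi_c\le r$ from $\chi_c>r'$ for all rationals $2<r\le r'<4$. The latter result does not carry over to planar graphs: by Gr\"otzsch's theorem, searching for a triangle solves the planar problem whenever $r<3\le r'$.

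\paragraph{Our results}

Our main result, Theorem~\ref{thm:gap}, is a gap theorem for planar inputs. For $g\ge3$ and $t=\lceil2g/3\rceil$, it is NP-hard to distinguish between
\[
G\sto UC_g\qquad\text{and}\qquad\chi_c(G)\ge\frac{2t}{t-1}.
\]
Hence \Pshom{H} is NP-complete for every $H$ with $UC_g\sto H$ and $\chi_c(H)<2t/(t-1)$. The main theorem of~\cite{DFMOP} is the case $H=UC_g$ with $g$ even. For $g=3$ the gap is between $3$ and $4$, which is best possible for planar graphs.

Section~\ref{sec:prelim} sets up the notation. In Section~\ref{sec:height} we prove that an auxiliary problem on quadrangulations is NP-complete, and in Section~\ref{sec:gap} we derive the gap theorem from it. In Section~\ref{sec:cliques} we determine the planar complexity of all circular cliques of the three kinds above, which answers the question of~\cite{DFMOP}. In Section~\ref{sec:girth} we extend the girth theorems of~\cite{DFMOP,EMOP} from cycles to all circular cliques. The only hardness result that we use is the NP-completeness of $2$-colouring $3$-uniform hypergraphs with no monochromatic hyperedge~\cite{L,S}.

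\section{Preliminaries}\label{sec:prelim}

\subsection{Some definitions}

The sign of a walk is the product of the signs of its edges. A signed graph is \emph{balanced} if all its cycles are positive. Two signatures of a graph are switching-equivalent if and only if they give the same sign to every cycle~\cite{Za}. Our constructions may create parallel edges of the same sign. These are merged at the very end, which affects neither colourings nor homomorphisms.

\subsection{Rescaled colourings}

A \emph{weighted} signed graph has a weight $w(e)>0$ on each edge. When no weights are given, they all equal~$1$. The weight of a walk is the sum of the weights of its edges. For $\lambda>1$, a \emph{$\lambda$-map} is a mapping $\varphi$ from the vertices to $\R/2\lambda\Z$ such that, for every edge $e=uv$,
\[
\varphi(v)-\varphi(u)\in
\begin{cases}
[-w(e),w(e)]&\text{if $e$ is positive,}\\
\lambda+[-w(e),w(e)]&\text{if $e$ is negative.}
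\end{cases}
\]
Such intervals are read modulo $2\lambda$. Multiplying all colours by $\lambda-1$ shows that, for an unweighted signed graph $G$,
\begin{equation}\label{eq:scale}
G\text{ has a $\lambda$-map}\iff\chi_c(G)\le\frac{2\lambda}{\lambda-1}.
\end{equation}
So $r$ corresponds to $\lambda=r/(r-2)$. This is a decreasing function of $r$, and $2<r<4$ means $\lambda>2$.

We use the standard description of a colouring by tensions (see~\cite{N26}, and~\cite{NPW} for the related winding numbers). Given a $\lambda$-map $\varphi$, choose for each edge $e$, traversed from $u$ to $v$, a real number $\tau(e)\in[-w(e),w(e)]$ such that $\varphi(v)-\varphi(u)$ is congruent to $\tau(e)$ if $e$ is positive, and to $\lambda+\tau(e)$ if $e$ is negative. The opposite traversal gets $-\tau(e)$. Let $\tau(P)$ be the sum of $\tau$ along a walk $P$. If $P$ is a positive walk from $u$ to $v$, then
\begin{equation}\label{eq:walk}
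\tau(P)\equiv\varphi(v)-\varphi(u)\pmod{2\lambda}\qquad\text{and}\qquad|\tau(P)|\le w(P).
\end{equation}
In particular, $\tau$ vanishes on every positive closed walk of weight less than $2\lambda$.

\begin{lemma}\label{lem:round}
Let $\lambda=p/q$ with $p,q$ positive integers. If $\varphi$ is a $\lambda$-map of an unweighted signed graph, then so is $v\mapsto\lceil q\varphi(v)\rceil/q$.
\end{lemma}
\begin{proof}
The function $x\mapsto\lceil qx\rceil/q$ is non-decreasing and commutes with adding $1$ or $\lambda$. So it is well defined modulo $2\lambda$, and it preserves each constraint $k\lambda-1\le y-x\le k\lambda+1$ with $k\in\Z$.
\end{proof}

This also shows that circular $r$-colouring is in NP for rational $r>2$.

\subsection{The indicator construction}

We use the circular form (see~\cite{NWZ}) of the indicators of Hell and Ne\v{s}et\v{r}il~\cite{HN}. Fix $\lambda$. An \emph{indicator} is an unweighted signed graph $I$ with two distinct terminals $i,j$ such that $I+ij$ is planar. Let
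\[
Z(I)=\{\varphi(j)-\varphi(i):\varphi\text{ is a $\lambda$-map of }I\}\subseteq\R/2\lambda\Z.
\]
This set is closed, and $Z(I)=-Z(I)$. If it is non-empty, the \emph{width} of $I$ is the largest $x\in[0,\lambda]$ that belongs to it. Joining two indicators $I,I'$ in series gives the set $Z(I)+Z(I')$.

If $Z(I)=[-w,w]$, then replacing a positive edge of weight $w$ by a copy of $I$ preserves planarity and does not affect the existence of a $\lambda$-map. The same holds for a negative edge if $Z(I)=\lambda+[-w,w]$. For instance, an edge of integer weight $w$ may be replaced by a path of length $w$ with the same sign.

\section{An NP-complete problem on quadrangulations}\label{sec:height}

A \emph{marked quadrangulation} is a connected loopless plane multigraph $Q$ whose facial walks all have length~$4$, and in which some faces are \emph{marked}. Each marked face comes with a labelling $v_0v_1v_2v_3$ of its facial walk such that $v_0\ne v_2$. A \emph{height function} of $Q$ is a mapping $h:V(Q)\to\Z$ such that $|h(u)-h(v)|=1$ for each edge $uv$, and $|h(v_0)-h(v_2)|=2$ for each marked face.

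Finding a height function is a planar special case of Saxe's problem of embedding a graph with edge lengths $1$ and $2$ in a line~\cite{Saxe}. We study it through the classical duality between height functions and Eulerian orientations.

\begin{theorem}\label{thm:height}
Deciding whether a marked quadrangulation has a height function is NP-complete.
\end{theorem}
\begin{proof}
Membership in NP is clear. For hardness, we consider $4$-regular multigraphs in which some vertices are marked. At a marked vertex, two half-edges are called \emph{left} and the other two \emph{right}. An orientation is \emph{valid} if every vertex has in-degree~$2$ and, at each marked vertex, the left half-edges are both incoming or both outgoing.

\medskip
\emph{Step 1: from hypergraphs to orientations.} Let $F$ be a $3$-uniform hypergraph. We may assume that $F$ is connected, since adding a hyperedge that contains a new vertex does not affect $2$-colourability. By repeating hyperedges, we may also assume that every vertex is in at least two of them. We build a connected $4$-regular multigraph $D$ as follows.
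\begin{itemize}
\item For each hyperedge $C$, take two adjacent unmarked vertices $L_C$ and $R_C$.
\item For each $x\in C$, take a marked vertex $z_{x,C}$. Join it to $L_C$ by a left half-edge and to $R_C$ by a right half-edge.
\item For each $x$, order the vertices $z_{x,C}$ cyclically. Join the remaining right half-edge of each one to the remaining left half-edge of the next.
\end{itemize}
Consider a valid orientation. If the left half-edges of $z_{x,C}$ are outgoing, then its right half-edges are incoming, so the left half-edges of the next vertex are outgoing too. Hence the direction of the left half-edges depends only on $x$, and we take it as the colour of $x$. Since $L_C$ has in-degree and out-degree $2$, the hyperedge $C$ is not monochromatic.

Conversely, a $2$-colouring of $F$ orients in this way all edges other than the edges $L_CR_C$. One of $L_C,R_C$ then has two incoming edges and one outgoing edge, and the other has the opposite. Directing $L_CR_C$ from the former to the latter gives a valid orientation.

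\medskip
\emph{Step 2: removing crossings.} Draw $D$ in the plane with polynomially many crossings, each between two edges, so that the left half-edges are consecutive around every marked vertex. View each crossing as formed by a horizontal and a vertical strand, and replace it by the gadget of Figure~\ref{fig:gadgets}(a). That is, subdivide the horizontal strand by unmarked vertices $y_1,y_2,y_3$. Cut the vertical strand, end its two parts at marked vertices $a$ and $b$, and join both of these to $y_1,y_2,y_3$. The left half-edges of $a$ and $b$ are those leading to $y_1$ and $y_2$.

In a valid orientation, the four edges between $\{a,b\}$ and $\{y_1,y_2\}$ cannot all enter $\{y_1,y_2\}$, since the edge $y_1y_2$ would then create a vertex of in-degree at least~$3$. Likewise they cannot all leave $\{y_1,y_2\}$. So, up to exchanging $a$ and $b$, we have $a\to y_k\to b$ for $k=1,2$. This forces $b\to y_3\to a$, and the vertical strand enters $a$ and leaves $b$. Each $y_k$ now needs one incoming and one outgoing horizontal edge, so the horizontal strand is a directed path. Conversely, this description gives a valid orientation of the gadget for each choice of directions of the two strands.

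We obtain a connected $4$-regular plane multigraph $D'$ which has a valid orientation if and only if $F$ is $2$-colourable.

\medskip
\emph{Step 3: duality.} Let $Q$ be the dual of $D'$. Its facial walks have length~$4$. It is loopless because $D'$ has even degrees, and hence no bridge. For each marked vertex $z$ of $D'$, mark the corresponding face and label it so that $v_0v_1$ and $v_1v_2$ are dual to the left half-edges of $z$.

The vertex $z$ lies on a cycle that uses one left and one right half-edge of $z$. In a crossing gadget this is $zy_2y_3$. For $z=z_{x,C}$, the triangle $zL_CR_C$ of $D$ gives a closed walk of $D'$ that visits $z$ once, and this walk contains such a cycle. The cycle separates the faces $v_0$ and $v_2$ of $D'$, so $v_0\ne v_2$.

Given an orientation of $D'$, assign $+1$ or $-1$ to each traversal of an edge of $Q$, according to the side from which its dual edge crosses it. A vertex of $D'$ has in-degree $2$ exactly when these values sum to zero around the corresponding face. This holds for all faces exactly when the values are the increments of some $h:V(Q)\to\Z$. The extra condition at a marked vertex says that $v_0v_1$ and $v_1v_2$ have equal increments, that is, $|h(v_0)-h(v_2)|=2$. So $Q$ has a height function if and only if $D'$ has a valid orientation.
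\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[thick,scale=0.85]
\node[dot,label=right:$a$] (a) at (0,1.2) {};
\node[dot,label=right:$b$] (b) at (0,-1.2) {};
\node[dot,label=above left:$y_1$] (y1) at (-1.3,0) {};
\node[dot,label=above right:$y_2$] (y2) at (0,0) {};
\node[dot,label=above right:$y_3$] (y3) at (1.3,0) {};
\draw (-2.1,0)--(2.1,0) (0,1.8)--(a) (0,-1.8)--(b) (a)--(y3)--(b);
\draw[line width=2pt] (a)--(y1)--(b) (a)--(y2)--(b);
\node at (0,-2.4) {(a)};
\begin{scope}[xshift=4cm,yshift=-1.2cm]
\draw[red,dashed] (0,0) rectangle (2.4,2.4);
\draw[red,dashed] (0,0)--(2.4,2.4);
\node[dot,label=left:$v_0$] at (0,0) {};
\node[dot,label=right:$v_1$] at (2.4,0) {};
\node[dot,label=right:$v_2$] at (2.4,2.4) {};
\node[dot,label=left:$v_3$] at (0,2.4) {};
\node at (1.2,-0.3) {$c$};
\node at (0.95,1.45) {$d$};
\node at (1.2,-1.2) {(b)};
\end{scope}
\begin{scope}[xshift=9cm,yshift=-1.2cm]
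\foreach \x in {0,0.8,1.6,2.4} {\draw[blue] (\x,0)--(\x,2.4) (0,\x)--(2.4,\x);}
\draw[red,dashed] (0,0) to[bend right=30] (2.4,0) to[bend right=30] (2.4,2.4)
  to[bend right=30] (0,2.4) to[bend right=30] (0,0);
\foreach \x in {0,2.4} \foreach \y in {0,2.4} \node[dot] at (\x,\y) {};
\node at (1.2,-0.6) {$c$};
\node at (1.2,1.05) {$\gamma$};
\node at (1.2,-1.2) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) The crossing gadget; bold edges are left at $a$ and $b$. (b) The gadget of a marked face. (c) The gadget of an unmarked face, for $n=3$. In (b) and (c), dashed edges are negative and solid edges are positive.}
\label{fig:gadgets}
\end{figure}

\section{A hardness gap for unbalanced cycles}\label{sec:gap}

\begin{theorem}\label{thm:gap}
Let $g\ge3$ be an integer and let $t=\lceil2g/3\rceil$. Given a planar signed graph $G$, it is NP-hard to distinguish the case $G\sto UC_g$ from the case $\chi_c(G)\ge2t/(t-1)$. This holds for bipartite inputs when $g$ is even, and for non-signed inputs when $g$ is odd.
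\end{theorem}

\subsection{Outline of the reduction}

Starting from a marked quadrangulation $Q$, we place a short negative face on each side of every edge. Under a $\lambda$-map, such a face winds exactly once around the circle, in one of two directions. We read this direction as the increment of a height function along the edge. The increments are consistent because certain short positive closed walks do not wind at all. This argument needs only upper bounds on weights, so the same instance works for a range of values of $\lambda$. We describe the construction with real parameters, since it is used again in Section~\ref{sec:cliques}.

\subsection{Construction of the gadgets}

Fix positive reals $c,d,\gamma$ and an integer $n\ge2$. The weighted signed plane graph $W(Q)$ is obtained from $Q$ as follows, see Figure~\ref{fig:gadgets}(b) and~(c).
\begin{itemize}
\item[(i)] Every edge of $Q$ is negative and has weight $c$.
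\item[(ii)] In each marked face, add a negative edge $v_0v_2$ of weight $d$, called a \emph{diagonal}.
\item[(iii)] In each unmarked face $v_0v_1v_2v_3$, draw the square grid on $\{0,\ldots,n\}^2$, with positive edges of weight $\gamma$. Identify its corners $(0,0),(n,0),(n,n),(0,n)$ with $v_0,v_1,v_2,v_3$, respectively.
\end{itemize}

\begin{lemma}\label{lem:sound}
Suppose that $\lambda>\max\{2c,\,c+d,\,n\gamma\}$. If $W(Q)$ has a $\lambda$-map, then $Q$ has a height function.
\end{lemma}
\begin{proof}
Let $\varphi$ be a $\lambda$-map, with $\tau$ as in Section~\ref{sec:prelim}. Let $e$ be an edge of $Q$ traversed from $u$ to $v$. A \emph{detour} for $e$ is a positive walk from $u$ to $v$ of weight less than $\lambda$. Each face of $Q$ incident with $e$ provides one. In an unmarked face it is a side of the grid, of weight $n\gamma$. In a marked face it consists of the other two edges of the triangle containing $e$, and has weight $c+d$.

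By~\eqref{eq:walk}, the value of $\tau$ on a detour is the unique representative of $\varphi(v)-\varphi(u)$ in $(-\lambda,\lambda)$. It is therefore the same for all detours; call it $\delta(e)$. As $e$ is negative, $\delta(e)-\tau(e)$ is an odd multiple of $\lambda$. Its absolute value is less than $\lambda+c<2\lambda$. Hence
\[
s(e)=\frac{\delta(e)-\tau(e)}{\lambda}\in\{-1,+1\},
\]
and $s(e)$ changes sign when $e$ is reversed.

Consider a face of $Q$ with edges $e_k=v_kv_{k+1}$, indices modulo~$4$. Its facial walk is positive and has weight $4c<2\lambda$, so
\begin{equation}\label{eq:face}
\tau(e_0)+\tau(e_1)+\tau(e_2)+\tau(e_3)=0.
\end{equation}

Suppose that the face is unmarked. Each cell of its grid is positive and has weight $4\gamma\le2n\gamma<2\lambda$, so $\tau$ vanishes on it. Summing over all cells gives $\sum_k\delta(e_k)=0$. With~\eqref{eq:face}, this yields $\sum_ks(e_k)=0$.

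Suppose that the face is marked, and let $f$ be its diagonal traversed from $v_0$ to $v_2$. Computing $\delta$ with the detours through $f$, we get
\begin{align*}
\lambda s(e_0)=\lambda s(e_1)&=\tau(f)-\tau(e_0)-\tau(e_1),\\
\lambda s(e_2)=\lambda s(e_3)&=-\tau(f)-\tau(e_2)-\tau(e_3).
\end{align*}
By~\eqref{eq:face}, we again have $\sum_ks(e_k)=0$.

Thus $s$ sums to zero around every face of $Q$, so it gives the increments of some $h:V(Q)\to\Z$. In a marked face, $s(e_0)=s(e_1)$ gives $|h(v_0)-h(v_2)|=2$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $0\le\lambda-2c\le d$ and $\lambda-c\le n\gamma$. If $Q$ has a height function, then $W(Q)$ has a $\lambda$-map. Moreover, one can take $|\tau|=c$ on the edges of $Q$, $|\tau|=\lambda-2c$ on the diagonals, and $|\tau|=(\lambda-c)/n$ on the grid edges.
\end{lemma}
\begin{proof}
Let $h$ be a height function. We extend $nh$ to an integer function $\bar h$ on $W(Q)$ that changes by exactly $1$ along each grid edge. Up to rotating a grid and adding a constant, the values of $h$ at its corners are $(0,1,2,1)$ or $(0,1,0,1)$. We take $\bar h(x,y)=x+y$ in the first case and $\bar h(x,y)=|x-y|$ in the second.

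Let $\varphi=\frac{\lambda-c}{n}\,\bar h$ modulo $2\lambda$. Along a grid edge, $\varphi$ changes by $\pm(\lambda-c)/n$. Along an edge of $Q$ it changes by $\pm(\lambda-c)\equiv\lambda\mp c$. Along a diagonal it changes by $\pm2(\lambda-c)\equiv\lambda\pm(\lambda-2c)$. The hypotheses say that these changes are allowed by the weights.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We reduce from the problem of Theorem~\ref{thm:height}. Take
\[
c=\lfloor g/3\rfloor,\qquad d=g-2c,\qquad n=g-c=t,\qquad\gamma=1.
\]
Let $G$ be obtained from $W(Q)$ by replacing each negative edge of weight $w$ by a path of length $w$ with exactly one negative edge. Every face of $G$ is either positive of length $4$, or negative of length $2c+d=c+n=g$. Recall that the facial walks generate the cycle space. So, if $g$ is even, then $G$ is bipartite. If $g$ is odd, then the negative cycles of $G$ are exactly its odd cycles, and $G$ can be switched so that all its edges are negative.

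Suppose that $Q$ has no height function. We have $\max\{2c,c+d,n\gamma\}=t$, so by Lemma~\ref{lem:sound}, $G$ has no $\lambda$-map for any $\lambda>t$. By~\eqref{eq:scale}, $\chi_c(G)\ge2t/(t-1)$.

Suppose that $Q$ has a height function. Lemma~\ref{lem:complete} with $\lambda=g$ gives an integer-valued $g$-map of $W(Q)$ with $|\tau(e)|=w(e)$ on every edge. Spreading $\tau(e)$ evenly along the path that replaces $e$, we obtain $\varphi:V(G)\to\Z/2g\Z$ which changes by $\pm1$ along positive edges and by $g\pm1$ along negative edges. Switch at each vertex with value in $\{g,\ldots,2g-1\}$ and subtract $g$ from its value. The same rule still holds, and all values now lie in $\{0,\ldots,g-1\}$. So positive edges join consecutive integers, and negative edges join $0$ and $g-1$. This is an s-homomorphism to $UC_g$.
\end{proof}

\begin{cor}\label{cor:sandwich}
Let $g\ge3$ and $t=\lceil2g/3\rceil$. If $UC_g\sto H$ and $\chi_c(H)<2t/(t-1)$, then \Pshom{H} is NP-complete. If moreover $g$ is odd and $H$ is a graph, then \PHOM{H} is NP-complete.
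\end{cor}
\begin{proof}
Inputs of the first kind in Theorem~\ref{thm:gap} map to $H$, and inputs of the second kind do not.
\end{proof}

Since $\chi_c(UC_g)=2g/(g-1)$ and $t<g$, the corollary applies to $H=UC_g$. It also applies, for example, to every $H$ that contains $UC_4$ and has $\chi_c(H)<3$, and to every graph $H$ that contains a triangle and has $\chi_c(H)<4$.

A \emph{$\rho$-approximation} of $\chi_c$ is an algorithm that returns a number between $\chi_c(G)$ and $\rho\,\chi_c(G)$.

\begin{cor}\label{cor:approx}
The circular chromatic number of planar graphs has a polynomial-time $4/3$-approximation. Unless $\mathrm P=\mathrm{NP}$, it has no polynomial-time $\rho$-approximation with $\rho<4/3$.
\end{cor}
\begin{proof}
The second claim follows from Theorem~\ref{thm:gap} with $g=3$. For the first, return $2$ if $G$ is bipartite. Otherwise compute the odd girth $g$ of $G$, and note that $\chi_c(G)\ge2g/(g-1)$. Return $4$ if $g=3$, return $3$ if $g\in\{5,7,9\}$, and return $5/2$ if $g\ge11$. These are upper bounds on $\chi_c(G)$ by the Four Colour Theorem, by Gr\"otzsch's theorem, and because planar graphs of odd girth at least $11$ map to $C_5$ (see \cite[Corollary~5]{N26}). The ratios are at most $4/3$, $4/3$ and $5/4$, respectively.
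\end{proof}

\section{Circular cliques}\label{sec:cliques}

Let $\cP$, $\cB$ and $\cS$ be the classes of planar graphs, of signed bipartite planar graphs, and of all signed planar graphs. Put $r(\cP)=r(\cB)=4$ and $r(\cS)=8$.

\begin{theorem}\label{thm:dicho}
Let $\cC\in\{\cP,\cB,\cS\}$ and let $r\ge2$ be rational. Deciding whether $G\in\cC$ satisfies $\chi_c(G)\le r$ is NP-complete if $2<r<r(\cC)$, and polynomial-time otherwise.

In particular, \PHOM{K_{p/q}} and \Pshom{B_{p;q}} are NP-complete for $2<p/q<4$, and \Pshom{K^s_{p;q}} is NP-complete for $2<p/q<8$.
\end{theorem}

For each of $\cP$ and $\cB$, Theorem~\ref{thm:gap} covers all hard values of $r$ outside one interval. To handle that interval, we need indicators of small width.

\subsection{The bridge gadget}

Let $J$ and $K$ be indicators. The indicator $B(J,K)$ has terminals $i,j$ and two further special vertices $a,b$. It consists of two negative edges $ai$ and $aj$, a copy of $J$ between $b$ and $i$, a copy of $J$ between $b$ and $j$, and a copy of $K$ between $a$ and $b$. Then $B(J,K)+ij$ is planar, as it arises from $K_4$ by replacing edges with indicators.

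When $J$ is a single edge, this is, up to switching, the step iterated in~\cite{NWZ} to build simple signed bipartite planar graphs with $\chi_c$ close to $4$. We need it for more general $J$.

\begin{lemma}\label{lem:bridge}
Let $J$ have width $\beta<\lambda-1$, and let $\kappa\ge0$ be a real number such that $\kappa\in Z(K)\subseteq[-\kappa,\kappa]$. Suppose that $\omega=1+\beta+\kappa-\lambda$ lies in $[0,2]$. Then
\[
0\in Z(B(J,K))\subseteq[-\omega,\omega].
\]
If moreover $Z(J)=[-\beta,\beta]$ and $\beta\ge1$, then $Z(B(J,K))=[-\omega,\omega]$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a $\lambda$-map with $\varphi(b)=0$, and represent $\varphi(i)$ and $\varphi(j)$ by reals $x,y\in[-\beta,\beta]$. Because of the edges $ai$ and $aj$, the element $\varphi(a)-\lambda$ has a representative within $1$ of $x$ and a representative within $1$ of $y$. Both lie in $(-\lambda,\lambda)$, so they are the same real number $z$. Replacing $\varphi$ by $-\varphi$ if needed, assume that $z\ge0$. The distance from $\varphi(a)$ to $0$ is $\lambda-z$, so the copy of $K$ forces $z\ge\lambda-\kappa$. Hence $x,y\ge\lambda-\kappa-1=\beta-\omega$, and therefore $|x-y|\le\omega$.

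Conversely, let $x,y\in[\beta-\omega,\beta]$ represent elements of $Z(J)$. Set $\varphi(b)=0$, $\varphi(a)=-\kappa$, $\varphi(i)=x$ and $\varphi(j)=y$. This extends to the copies of $J$ and $K$. The two negative edges are satisfied, since $x+\kappa$ and $y+\kappa$ lie in $[\lambda-1,\lambda-1+\omega]\subseteq[\lambda-1,\lambda+1]$. We can always take $x=y=\beta$. Under the extra hypotheses, we can take any $x,y\in[\beta-\omega,\beta]$.
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $\lambda\in(2,4]$ be rational. There are a rational $\gamma\in(0,1]$ and an indicator $K$ with $Z(K)=[-\gamma,\gamma]$ such that:
\begin{itemize}
\item[(i)] if $\lambda\le3$, then $K$ is bipartite with both terminals in the same part;
\item[(ii)] if $\lambda>3$, then all edges of $K$ are negative.
\end{itemize}
\end{lemma}
\begin{proof}
Let $I_0$ be a path of two negative edges, so that $Z(I_0)=[-2,2]$. In case~(i), let $J$ be a positive edge and $\beta=1$. In case~(ii), let $J=I_0$ and $\beta=2$. In both cases $\varepsilon=\lambda-1-\beta$ lies in $(0,1]$.

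Define $I_{m+1}=B(J,I_m)$. All these indicators have the structure required in (i) or (ii). By Lemma~\ref{lem:bridge} and induction, $Z(I_m)=[-(2-m\varepsilon),2-m\varepsilon]$ as long as $2-m\varepsilon\ge0$. Take the least $m$ for which $\gamma=2-m\varepsilon$ is at most $1$. Then $\gamma>1-\varepsilon\ge0$, and we let $K=I_m$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:dicho}]
We have $\chi_c(G)=2$ if and only if $G$ is balanced, which can be tested in polynomial time. If $r\ge r(\cC)$, the answer is always yes. For $\cP$, this is the Four Colour Theorem. For $\cB$, map the two parts to $0$ and $1$ on a circle of circumference $4$. For $\cS$, use a proper colouring with colours $0,1,2,3$ on a circle of circumference $8$.

Now let $2<r<r(\cC)$ and $\lambda=r/(r-2)$. The problem is in NP by Lemma~\ref{lem:round}. Theorem~\ref{thm:gap} shows that it is NP-hard whenever $\lceil2g/3\rceil<\lambda\le g$, for $\cP$ if $g$ is odd and for $\cB$ if $g$ is even. For $g=3,4,5$ this interval is $(g-1,g]$, and for $g\ge6$ it contains $(g-2,g]$. Since $\cP\subseteq\cS$, four cases remain.

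\medskip
\emph{Case 1: $\cC=\cP$ and $3<\lambda\le4$.} Take $K$ and $\gamma$ from Lemma~\ref{lem:narrow}(ii). As $\gamma\le1$, there are positive integers $n$ and $k$ with
\[
\lambda-1\le n\gamma<\lambda\qquad\text{and}\qquad\lambda-3\le k\gamma<\lambda-2.
\]
Note that $n\ge2$. With $c=1$ and $d=1+k\gamma$, the hypotheses of Lemmas~\ref{lem:sound} and~\ref{lem:complete} both hold. So $W(Q)$ has a $\lambda$-map if and only if $Q$ has a height function. Replace each grid edge by $K$, and each diagonal by a negative edge in series with $k$ copies of $K$. The result is an equivalent instance in $\cP$, and Theorem~\ref{thm:height} applies. This completes the proof for $\cP$.

\medskip
\emph{Case 2: $\cC=\cB$ and $2<\lambda\le3$.} Take $K$ and $\gamma$ from Lemma~\ref{lem:narrow}(i), and switch at one terminal to get an indicator $K'$ with $Z(K')=\lambda+[-\gamma,\gamma]$. Given $G\in\cP$, replace each edge by $K'$ to obtain $G'\in\cB$. Dividing all values by $\gamma$ shows that $G'$ has a $\lambda$-map if and only if $G$ has a $(\lambda/\gamma)$-map. Since $\lambda/\gamma$ is a rational number larger than $2$, the latter is NP-hard to decide by the result for $\cP$.

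\medskip
\emph{Case 3: $\cC=\cS$ and $4<r<8$.} As in~\cite{NWZ}, replace each edge of $G\in\cP$ by a digon. Two points of $\R/r\Z$ have distance in $[1,r/2-1]$ exactly when their images in $\R/\frac r2\Z$ have distance at least $1$. So the new signed graph has a circular $r$-colouring if and only if $\chi_c(G)\le r/2$. This is NP-hard to decide, as $2<r/2<4$.

\medskip
\emph{Case 4: $\cC=\cS$ and $r=4$.} Here $\lambda=2$, and by Lemma~\ref{lem:round} we may use colours in $\Z/4\Z$. An edge whose ends have colours of different parity is always satisfied. When the parities agree, a positive edge requires equal colours and a negative edge requires distinct ones. Hence a colouring exists if and only if the vertices can be split into two parts that both induce balanced subgraphs. Call such a partition \emph{good}. It separates the ends of every digon.

We use a crossing gadget $X$, modelled on the dual of the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}. It has digons $y_0y_1$, $y_1y_2$, $y_2y_3$ and two vertices $a,b$, each joined to all the $y_k$. Of these eight edges, exactly $by_2$ and $by_3$ are negative. It can be drawn with outer cycle $ay_0by_3$. A good partition puts $y_0,y_2$ in one part and $y_1,y_3$ in the other. Since the cycles $ay_0by_2$ and $ay_1by_3$ are negative, it also separates $a$ from $b$. Conversely, any choice that separates $y_0$ from $y_3$ and $a$ from $b$ extends to a partition of $X$ into two induced paths.

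Given a $3$-uniform hypergraph $F$, draw its incidence graph with polynomially many crossings. Replace each hyperedge node by a small all-negative triangle, with one incident edge at each corner. Replace each crossing by a copy of $X$, attaching one strand to $a,b$ and the other to $y_0,y_3$. Turn each remaining piece of an incidence edge into a digon.

An incidence edge with $k$ crossings now forces $2k+1$ changes of part. So in a good partition each triangle corner is in the part opposite to its vertex of $F$. No triangle lies within one part, and we get a $2$-colouring of $F$. Conversely, a $2$-colouring of $F$ extends along the strands to a partition into two induced forests, which is good.
\end{proof}

\section{Planar graphs with large girth}\label{sec:girth}

Esperet, Montassier, Ochem and Pinlou~\cite{EMOP} showed that, for planar inputs of girth at least a given bound, mapping to an odd cycle is either trivial or NP-complete. The analogue for $UC_{2k}$ is in~\cite{DFMOP}. Like these papers, we start from a minimal non-colourable graph. The bridge gadget then allows us to treat every rational $r$. In this section a digon counts as a cycle of length~$2$.

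\begin{theorem}\label{thm:girth}
Let $\cC\in\{\cP,\cB,\cS\}$, let $r>2$ be rational and let $\ell\ge3$ be an integer. Either every $G\in\cC$ of girth at least $\ell$ has $\chi_c(G)\le r$, or deciding whether $\chi_c(G)\le r$ is NP-complete for members of $\cC$ with girth at least $\ell$ and bounded maximum degree.
\end{theorem}
\begin{proof}
Write $\lambda=r/(r-2)=p/q$. Suppose that some $G_0\in\cC$ of girth at least $\ell$ has no $\lambda$-map, and choose it with the fewest edges. Then $r<r(\cC)$, so the problem is NP-complete on $\cC$ by Theorem~\ref{thm:dicho}.

As $G_0$ has no $\lambda$-map, it has a negative edge $e$. Let $J=G_0-e$, with the ends of $e$ as terminals. The set $Z(J)$ is non-empty and disjoint from $\lambda+[-1,1]$, so $J$ has width $\beta<\lambda-1$. Every path between the terminals of $J$ has at least $\ell-1$ edges.

Call an indicator \emph{admissible} if it belongs to $\cC$, has girth at least $\ell$ and has a $\lambda$-map. When $\cC=\cB$, we also require a bipartition with both terminals in the same part. A path of two negative edges is admissible and has width at most $2$. By Lemma~\ref{lem:round}, every width is a multiple of $1/q$. So there is an admissible indicator $K$ of least width $\kappa$, and $\kappa\le2$.

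We claim that $\kappa=0$. Otherwise, let $k\ge1$ be the least integer with $k\kappa\ge\lambda-1-\beta$, and let $K'$ consist of $k$ copies of $K$ in series. Then $k\kappa\in Z(K')\subseteq[-k\kappa,k\kappa]$, and
\[
0\le\omega=1+\beta+k\kappa-\lambda<\kappa\le2.
\]
By Lemma~\ref{lem:bridge}, $B(J,K')$ has a $\lambda$-map and has width less than $\kappa$. It belongs to $\cC$. When $\cC=\cB$, the terminals of $J$ are in opposite parts, so we can put $a,b$ in one part and $i,j$ in the other. Finally, a cycle of $B(J,K')$ that is not contained in one copy of $J$ or $K'$ passes through a copy of $J$ from one terminal to the other, so it has length at least $\ell$. Thus $B(J,K')$ is admissible, which contradicts the choice of $K$.

Hence $Z(K)=\{0\}$. Let $E$ consist of $\ell$ copies of $K$ in series. Then $Z(E)=\{0\}$, and every path between the terminals of $E$ has length at least $\ell$. Given a plane embedding of $G\in\cC$, replace each vertex $v$ by vertices $v_1,\ldots,v_{\deg(v)}$, which receive one edge each in the cyclic order around $v$. Join each $v_m$ with $m<\deg(v)$ to $v_{m+1}$ by a copy of $E$. The resulting signed graph is in $\cC$, has bounded maximum degree, and has a $\lambda$-map if and only if $G$ has one. The edges of $G$ now form a matching. So every cycle lies in a copy of $E$ or passes through one from terminal to terminal, and the girth is at least $\ell$.
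\end{proof}

Wang and Zhou~\cite{WZ} recently constructed a simple signed planar graph with circular chromatic number $5$. Taking $\cC=\cS$ and $\ell=3$, we obtain the following.

\begin{cor}
For every rational $r$ with $2<r<5$, deciding whether a simple signed planar graph has circular chromatic number at most $r$ is NP-complete.
\end{cor}

\section{Concluding remarks}

For $g=3$, the gap of Theorem~\ref{thm:gap} is optimal for graphs by the Four Colour Theorem. We do not know whether it is optimal for $g\ge4$. Naserasr~\cite[Theorem~2]{N26} proved that a signed planar graph with no negative cycle shorter than $g$ has $\chi_c<2g/(g-2)$. So if $t$ is replaced by $g/2$, the two cases can be told apart by computing a shortest negative cycle. Unless $\mathrm P=\mathrm{NP}$, the threshold for $t$ therefore lies between $g/2$ and $\lceil2g/3\rceil$. The first open case for graphs is whether it is NP-hard to distinguish planar graphs that map to $C_5$ from planar graphs with $\chi_c\ge3$.

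The degree bound in Theorem~\ref{thm:girth} depends on $r$ and $\ell$. For cycles, the much better bounds $3$ (for $UC_{2k}$ with $k\ge3$) and $4$ (for $UC_4$) are proved in~\cite{DFMOP}. Our method does not improve these bounds, and it does not settle the question raised there about $UC_4$ on subcubic inputs.

\begin{thebibliography}{99}

\bibitem{BFHN} R.~C. Brewster, F.~Foucaud, P.~Hell and R.~Naserasr. The complexity of signed graph and edge-coloured graph homomorphisms. \emph{Discrete Math.} 340:223--235, 2017.

\bibitem{BS} R.~C. Brewster and M.~Siggers. A complexity dichotomy for signed $H$-colouring. \emph{Discrete Math.} 341:2768--2773, 2018.

\bibitem{DFMOP} F.~Dross, F.~Foucaud, V.~Mitsou, P.~Ochem and T.~Pierron. Complexity of planar signed graph homomorphisms to cycles. arXiv:1907.03266, 2019.

\bibitem{EMOP} L.~Esperet, M.~Montassier, P.~Ochem and A.~Pinlou. A complexity dichotomy for the coloring of sparse graphs. \emph{J. Graph Theory} 73:85--102, 2013.

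\bibitem{GJT} M.~R. Garey, D.~S. Johnson and R.~E. Tarjan. The planar Hamiltonian circuit problem is NP-complete. \emph{SIAM J. Comput.} 5:704--714, 1976.

\bibitem{HT} H.~Hatami and R.~Tusserkani. On the complexity of the circular chromatic number. \emph{J. Graph Theory} 47:226--230, 2004.

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il. On the complexity of $H$-coloring. \emph{J. Combin. Theory Ser. B} 48:92--110, 1990.

\bibitem{KOWZ} A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna and S.~\v{Z}ivn\'y. Topology and adjunction in promise constraint satisfaction. \emph{SIAM J. Comput.} 52:38--79, 2023.

\bibitem{L} L.~Lov\'asz. Coverings and colorings of hypergraphs. \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 3--12, 1973.

\bibitem{MS} G.~MacGillivray and M.~Siggers. On the complexity of $H$-colouring planar graphs. \emph{Discrete Math.} 309:5729--5738, 2009.

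\bibitem{N26} R.~Naserasr. Jaeger conjecture and Jaeger-Zhang conjecture. arXiv:2611.08862, 2026.

\bibitem{NPW} R.~Naserasr, C.~Pujol and L.~Wang. Winding number and circular coloring. arXiv:2606.25644, 2026.

\bibitem{NRS} R.~Naserasr, E.~Rollov\'a and \'E.~Sopena. Homomorphisms of signed graphs. \emph{J. Graph Theory} 79:178--212, 2015.

\bibitem{NW} R.~Naserasr and Z.~Wang. Signed bipartite circular cliques and a bipartite analogue of Gr\"otzsch's theorem. arXiv:2109.12618, 2021.

\bibitem{NWZ} R.~Naserasr, Z.~Wang and X.~Zhu. Circular chromatic number of signed graphs. \emph{Electron. J. Combin.} 28(2):P2.44, 2021.

\bibitem{Saxe} J.~B. Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. \emph{Proc. 17th Allerton Conference on Communication, Control and Computing}, 480--489, 1979.

\bibitem{S} T.~J. Schaefer. The complexity of satisfiability problems. \emph{Proc. 10th ACM Symposium on Theory of Computing}, 216--226, 1978.

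\bibitem{WZ} L.~Wang and H.~Zhou. A planar signed graph with circular chromatic number five. arXiv:2610.34118, 2026.

\bibitem{Za} T.~Zaslavsky. Signed graphs. \emph{Discrete Appl. Math.} 4:47--74, 1982.

\bibitem{Zhu} X.~Zhu. Circular chromatic number: a survey. \emph{Discrete Math.} 229:371--410, 2001.

\end{thebibliography}

\end{document}
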